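\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\E}{\mathsf E}
\newcommand{\Eb}{\mathsf{Eb}}
\newcommand{\e}{\mathsf e}
\newcommand{\cc}{\mathsf c}
\newcommand{\A}{\mathsf A}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\step}[2]{\medskip\noindent\emph{Step #1 (#2).}}

\title{Asymptotics for Optimal Cubature in Sobolev Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
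\maketitle

\begin{abstract}
We prove that the smallest worst-case error of an $N$-point equal-weight cubature rule on the Sobolev space $W^{m,p}$, multiplied by $N^{m/d}$, converges as $N\to\infty$. This holds for every integer $m>d/p$ and every $1<p\le\infty$, on closed manifolds and Lipschitz domains of dimension $d\ge2$, and for every continuous positive density. The limit is a universal constant times an explicit norm of the density. We also treat free weights, and we compute the equal-weight constant for $p=2$ in dimensions $8$ and $24$.

The main step bounds the error on a cube by its boundary variant, in which the integrands vanish near the boundary. It adapts a comparison introduced by Huesmann, Goldman and Trevisan for random optimal transport, and combines it with a stopping-time construction of local Chebyshev rules.
\end{abstract}

\section{Introduction}

A cubature rule replaces an integral by a finite combination of values of the integrand, and the choice of its nodes is a basic problem of numerical analysis. Rules with equal weights, called Chebyshev-type or quasi-Monte Carlo rules, are empirical measures. They are therefore also studied in discrepancy theory, in the theory of designs and in potential theory.

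Throughout, $M$ is either a closed connected Riemannian manifold of dimension $d\ge2$ or the closure of a bounded connected Lipschitz domain in $\R^d$, $d\ge 2$. We fix a continuous, strictly positive probability density $\rho$ on $M$, and exponents
\[
m\in\N,\qquad 1<p\le\infty,\qquad mp>d,\qquad \frac1p+\frac1q=1 .
\]
With $\|f\|_{W^{m,p}}=(\sum_{k\le m}\|\nabla^kf\|_{L^p(M)}^p)^{1/p}$, the optimal equal-weight error is
\begin{equation}\label{eq:def}
\e_N=\inf_{x_1,\dots,x_N\in M}\ \sup_{\|f\|_{W^{m,p}}\le1}\Big|\frac1N\sum_{i=1}^Nf(x_i)-\int_Mf\rho\Big| .
\end{equation}
We write $\tilde\e_N$ for the same quantity when the weights $1/N$ are replaced by real numbers, chosen optimally together with the nodes.

In one dimension, optimal rules for Sobolev classes are known in great detail \cite{Zh}. In higher dimensions, Sobolev's theory gives asymptotically optimal weights for nodes prescribed on a lattice \cite{SV}. For free nodes the order of the error goes back to Bakhvalov \cite{Ba}. Reaching this order with equal weights is harder. On spheres it was obtained in \cite{BSSW} from the designs of Bondarenko, Radchenko and Viazovska \cite{BRV}; see \cite{BMO} for a recent explicit construction in low smoothness. For manifolds, the results of \cite{Br,GG} combine as follows.

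\begin{theorem}\label{thm:known}
If $M$ is closed and orientable, $\rho$ is constant and $p<\infty$, then
\begin{equation}\label{eq:known}
0<\liminf_{N\to\infty}N^{m/d}\,\tilde\e_N\le\limsup_{N\to\infty}N^{m/d}\,\e_N<\infty .
\end{equation}
\end{theorem}

Much less is known about constants. For Lipschitz and H\"older classes with free weights the problem is one of quantization, and the limit exists \cite{Ch,Gr}. Novak \cite{No} has raised the general question of when such asymptotic constants depend on the domain only through its volume. For equal weights, two special cases have their own literature. The case $m=1$, $p=\infty$ is essentially empirical quantization in the Wasserstein distance \cite{Qu}. The case $p=2$, $d/2<m<d/2+1$ is closely related to the next-order term of Riesz energies, which is the subject of the conjectures in \cite{BHS}; see \cite{HSSS} for singular kernels on flat tori. Our concern is arbitrary smoothness and integrability, where we know of no result beyond the order of magnitude.

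\subsection{Main result}

Theorem \ref{thm:known} leaves open whether the rescaled errors converge, and how a limit would depend on $M$ and $\rho$. We answer both questions.

\begin{theorem}\label{thm:main}
There is a constant $\cc=\cc(m,p,d)\in(0,\infty)$ such that, for all $M$ and $\rho$ as above,
\begin{equation}\label{eq:main}
\lim_{N\to\infty}N^{m/d}\,\e_N=\A:=\cc^{1/q}\,\big\|\rho^{1-m/d}\big\|_{L^q(M)} .
\end{equation}
\end{theorem}

For constant $\rho$ the limit is $\cc^{1/q}\vol(M)^{m/d-1/p}$, so the shape of $M$ plays no role. The constant comes from two problems on the cube $Q_L=(0,L)^d$. Let $X$ range over finite sums of unit Dirac masses in $Q_L$, and set
\[
\overline\cc(L)=\inf_X\frac1{L^d}\sup_{\|D^mf\|_{L^p(Q_L)}\le1}\Big|\int f\,dX-\int_{Q_L}f\Big|^q .
\]
Define $\underline\cc(L)$ in the same way, with $f$ restricted to $C_c^\infty(Q_L)$. The first quantity leads to an upper bound in \eqref{eq:main} and the second to a lower bound. The heart of the paper is that they agree asymptotically.

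\begin{theorem}\label{thm:cell}
There is $C=C(m,p,d)$ such that, for all $L\ge C$ with $L^d\in\N$,
\[
\underline\cc(L)\le\cc\le\overline\cc(L)\le\underline\cc(L)+C\,L^{-\frac{mq}{2(mq+d)}} .
\]
\end{theorem}

Free weights are easier to handle, and give a formula of Zador type. In particular, the answer to Novak's question is positive for integration on $W^{m,p}$, with either kind of weights.

\begin{theorem}\label{thm:free}
Let $1/\tau=m/d+1/q$. There is $\tilde\cc=\tilde\cc(m,p,d)\in(0,\infty)$ such that, for all $M$ and $\rho$ as above,
\[
\lim_{N\to\infty}N^{m/d}\,\tilde\e_N=\tilde\cc^{\,1/q}\Big(\int_M\rho^\tau\Big)^{1/\tau}.
\]
\end{theorem}

In the Hilbert case we can use the spectral norm that is customary on spheres, and in two dimensions, $8$ and $24$, we can compute the constant.

\begin{theorem}\label{thm:hilbert}
Let $p=2$.
\begin{enumerate}[(i)]
\item If $M$ is closed, \eqref{eq:main} also holds for the norm $\|(1-\Delta)^{m/2}f\|_{L^2(M)}$.
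\item For every lattice $\Lambda\subset\R^d$ of covolume one, with dual $\Lambda^*$,
\[
\cc(m,2,d)\le\sum_{k\in\Lambda^*\setminus\{0\}}(2\pi|k|)^{-2m}.
\]
Equality holds for the $E_8$ lattice and for the Leech lattice. For instance, $\cc(m,2,8)=240\,(8\pi^2)^{-m}\zeta(m)\zeta(m-3)$ for all $m\ge5$.
\end{enumerate}
\end{theorem}

\begin{remark}
The equality cases use the universal optimality theorem of \cite{CKMRV}. The analogous statement for the triangular lattice is announced in the preprint \cite{OA}. Granting it, the same proof gives equality for that lattice, and hence the exact constant on $\mathbb S^2$ for all $m\ge2$.
\end{remark}

\subsection{Comments on the proof technique}

Our starting point is the work of Huesmann, Goldman and Trevisan \cite{HGT} on random quadratic transport. There, as in \cite{BB}, a subadditive cost and a superadditive boundary cost give upper and lower bounds with two a priori different constants. They prove equality by cutting off the optimal flux of the boundary problem near the boundary, and solving a new problem in the resulting layer at a price proportional to its volume. We follow this plan.

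\subsubsection*{The cut-off}
Let $X$ be almost optimal for $\underline\cc(L)$. By duality, $X-1=(-1)^m\operatorname{div}^mF$ in $Q_L$ for a tensor field $F$ with $\int|F|^q\approx\underline\cc(L)L^d$. For a cut-off function $\chi$,
\begin{equation}\label{eq:heur}
1+(-1)^m\operatorname{div}^m(\chi F)=\chi X+(1-\chi)+\text{commutator}.
\end{equation}
The field $\chi F$ has no flux through the boundary, so it would be admissible for $\overline\cc(L)$ if the right-hand side were a sum of unit masses. In \cite{HGT} the points are given, and the commutator is shown to be small by a stability estimate specific to the quadratic cost. Here the points may be moved. The high frequencies of the commutator cost no more than the energy of the layer. Its low frequencies form a small density, which the nodes in the layer can absorb. For this reason every $p>1$ is allowed.

\subsubsection*{Restoring equal weights}
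The new difficulty is to turn \eqref{eq:heur} into unit masses. With free weights one can simply add $o(N)$ nodes. With equal weights the local number of nodes is dictated by the density, and all moments of degree less than $m$ must be matched locally. Moreover, $X$ is controlled only on average and may have large holes and clusters. We use a Calder\'on--Zygmund stopping time to divide the layer into cubes on which $X$ still looks uniform. On each of them we install an exact Chebyshev rule. A large stopping cube is expensive, but it occurs only where $F$ already carries a comparable amount of energy.

\subsubsection*{Further comments}
The choice of a layer with little energy is De Giorgi's slicing argument. Modifying a configuration near the boundary to cancel its flux is known as screening in the study of Coulomb systems \cite{ACO,SS}, where the operator is of first order. Correcting moments by moving points along gradients of polynomials is an idea from the theory of designs \cite{BRV}; see also \cite{Ka}.

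\subsection{Further questions and conjectures}
\begin{enumerate}[i)]
\item We expect Theorem \ref{thm:main} to hold for fractional $m$. Our proof uses the locality of $D^m$.
\item For $p=1$ the flux is measured in $L^\infty$, so a thin layer is not negligible. We do not know whether a universal constant exists in this case.
\item Clearly $\tilde\cc\le\cc$. It would be interesting to know when equality holds.
\end{enumerate}

\subsection{Structure of the paper}
Section \ref{sec:basic} contains notation and lemmas on moment matching. Section \ref{sec:cube} compares the two problems on a cube and proves Theorem \ref{thm:cell}. Section \ref{sec:appl} proves Theorems \ref{thm:main}, \ref{thm:free} and \ref{thm:hilbert}.

\section{Notation and basic facts}\label{sec:basic}

A \emph{configuration} is a finite sum of unit Dirac masses, with repetitions allowed. We write $T(f)=\int f\,dT$ and identify densities with measures. Thus $1$ denotes Lebesgue measure on the set under consideration. Covariant derivatives are denoted by $\nabla^k$ and Euclidean ones by $D^k$, and tensors carry the Hilbert--Schmidt norm. For $p=\infty$, an $\ell^p$ sum is a maximum. The space of polynomials of degree at most $m-1$ is $\cP$. For a cube $B$, $\ell(B)$ is its side length and $\lambda B$ is the concentric open cube of side $\lambda\ell(B)$. Constants implicit in $\les$ depend on $m,p,d$, and in Section \ref{sec:appl} also on $M$ and $\rho$.

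\subsection{Sobolev spaces}
Fix $0<\gamma<\min\{1,m-d/p\}$. Let $B$ be a ball of radius $r$ or a cube of side $r$. By the Bramble--Hilbert lemma and the Sobolev embedding, for each $f\in W^{m,p}(B)$ there is $P\in\cP$ with
\begin{equation}\label{eq:BH}
\sup_B|f-P|+r^\gamma[f-P]_{C^{0,\gamma}(B)}+\sum_{k<m}r^{k-\frac dp}\|D^k(f-P)\|_{L^p(B)}\les r^{m-\frac dp}\|D^mf\|_{L^p(B)} .
\end{equation}
Hence a signed measure $T$ on $\overline B$ that vanishes on $\cP$ satisfies
\begin{equation}\label{eq:atom}
|T(f)|\les|T|(\overline B)\,r^{m-d/p}\,\|D^mf\|_{L^p(B)} .
\end{equation}
When $M$ is a domain and a ball leaves $M$, we apply these bounds to the Stein extension of $f$ \cite{St}, whose norm in $W^{m,p}(\R^d)$ is $\les\|f\|_{W^{m,p}}$.

\subsection{Matching moments}
Let $I=(0,1)^d$.

\begin{lemma}\label{lem:move}
There are $\beta_0>0$ and a weak neighbourhood $\mathcal U$ of Lebesgue measure, among probability measures on $I$, with the following property. Let $\sigma\in\mathcal U$, and let $\Theta$ be a linear form on $\cP$ with $\Theta(1)=1$ and
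\[
|\Theta(P)-\sigma(P)|\le\beta\sup_I|P|\quad\text{for all }P\in\cP,
\]
where $\beta\le\beta_0$. Then there is $\Phi:I\to I$ with $|\Phi(x)-x|\les\beta$ and $\Phi_\#\sigma=\Theta$ on $\cP$.
\end{lemma}

\begin{proof}
For $m=1$ there is nothing to prove. Otherwise let $(P_j)$ be a basis of $\cP$ modulo constants, and put $\psi(x)=\prod_ix_i(1-x_i)$. Since $\psi\le\operatorname{dist}(\cdot,\partial I)$, the map $\Phi_a(x)=x+\psi(x)\sum_ja_jDP_j(x)$ sends $I$ into $I$ for small $a$. The function $G(a)=(\sigma(P_j\circ\Phi_a))_j$ has second derivatives bounded uniformly in $\sigma$, and
\[
\partial_kG_j(0)=\int\psi\,DP_j\cdot DP_k\,d\sigma .
\]
This matrix is positive definite for Lebesgue measure, hence uniformly so on a weak neighbourhood $\mathcal U$. The inverse function theorem gives $a$ with $|a|\les\beta$ and $G(a)=(\Theta(P_j))_j$.
\end{proof}

\begin{lemma}\label{lem:rule}
For every $\kappa\in(0,1)$ there is $\eta>0$ such that the following holds. Let $V$ be a Borel subset of a closed ball $B$ of radius $r\ge1/\eta$. Let $\omega$ be a positive measure on $V$ with $\omega(1)\le r^d/\kappa$, and with $\omega\ge\kappa\,dx$ on an open cube $I'\subset V$ of side $\kappa r$. Let $\nu$ be a signed measure on $B$ with $\nu(1)\in\Z$ and
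\[
|\nu(P)-\omega(P)|\le\eta\,r^d\sup_B|P|\quad\text{for all }P\in\cP .
\]
Then there is a configuration $Y$ in $V$ with $Y=\nu$ on $\cP$.
\end{lemma}

\begin{proof}
Constants here may depend on $\kappa$. Let $\upsilon$ be the uniform probability measure on $I'$ and $n'=\lfloor\kappa^{d+1}r^d/2\rfloor$. The measure $\omega''=\omega-n'\upsilon$ is positive, with mass at least $\kappa^{d+1}r^d/2$. The integer $n''=\nu(1)-n'$ differs from $\omega''(1)$ by at most $\eta r^d$, so it is positive if $\eta$ is small.

Sample $n''$ independent points from $\omega''/\omega''(1)$. Computing variances on a basis of $\cP$, we find a realization $Y''$ in $V$ with
\[
|Y''(P)-\omega''(P)|\les(r^{d/2}+\eta r^d)\sup_B|P|\les\eta r^d\sup_{I'}|P| .
\]
So $\Theta=(\nu-Y'')/n'$ satisfies $\Theta(1)=1$ and $|\Theta(P)-\upsilon(P)|\les\eta\sup_{I'}|P|$. If $\eta$ is small, then $n'$ is large, and there is an $n'$-point empirical measure $\sigma$ on $I'$ that is, after rescaling, as close to $\upsilon$ as we wish. Apply Lemma \ref{lem:move} on $I'$ and take $Y=Y''+n'\Phi_\#\sigma$.
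\end{proof}

We record the case of Lebesgue measure on a cube, which corresponds to $\kappa=d^{-1/2}$. There is $\eta_*>0$ such that, if $B$ is a cube of side $\ell\ge1/\eta_*$ and $\nu$ is a signed measure on $\overline B$ with
\begin{equation}\label{eq:cuberule}
\nu(1)\in\Z,\qquad\Big|\nu(P)-\int_BP\Big|\le\eta_*\ell^d\sup_B|P|\quad\text{for all }P\in\cP,
\end{equation}
then some configuration in the interior of $B$ agrees with $\nu$ on $\cP$.

The next lemma provides the integrality condition.

\begin{lemma}\label{lem:round}
Let $(V_i)$ be finitely many compact sets whose intersection graph is connected. Let $\nu_i^0$ be a signed measure on $V_i$, with $\sum_i\nu_i^0(1)\in\Z$. Then there are signed measures $\nu_i$ on $V_i$ such that
\[
\sum_i\nu_i=\sum_i\nu_i^0,\qquad\nu_i(1)\in\Z,\qquad|\nu_i-\nu_i^0|(V_i)\le\deg(i).
\]
\end{lemma}

\begin{proof}
Choose a rooted spanning tree and proceed from the leaves to the root. Each vertex passes the fractional part of its current mass to its parent, as a multiple of a Dirac mass at a point common to the two sets. Each edge carries mass less than one, and the root ends with an integer mass.
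\end{proof}

\section{Results on cubes}\label{sec:cube}

\subsection{Generalities}
For a bounded open set $O\subset\R^d$ and a signed measure $T$ on $\overline O$, we define the cost and the boundary cost by
\begin{align*}
\E_O(T)&=\sup\{|T(f)|^q:\ f\in C^\infty(\R^d),\ \|D^mf\|_{L^p(O)}\le1\},\\
\Eb_O(T)&=\sup\{|T(f)|^q:\ f\in C_c^\infty(O),\ \|D^mf\|_{L^p(O)}\le1\}.
\end{align*}
Thus $\overline\cc(L)=L^{-d}\inf_X\E_{Q_L}(X-1)$ and $\underline\cc(L)=L^{-d}\inf_X\Eb_{Q_L}(X-1)$. If $O$ is a box, $\E_O$ does not change when $f$ ranges over $W^{m,p}(O)$, as one sees by dilating and mollifying. Note that $\E_O(T)$ is finite only if $T$ vanishes on $\cP$.

For pairwise disjoint open sets $O_i\subset O$ and measures $T_i$ on $\overline{O_i}$ we have
\begin{equation}\label{eq:add}
\E_O\Big(\sum_iT_i\Big)\le\sum_i\E_{O_i}(T_i),\qquad\Eb_O(T)\ge\sum_i\Eb_{O_i}(T).
\end{equation}
The first inequality is H\"older's. For the second, take admissible $f_i\in C_c^\infty(O_i)$ with $b_i=T(f_i)\ge0$, and test with $\sum_ib_i^{q-1}f_i$.

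\begin{lemma}\label{lem:limit}
The limit $\cc:=\lim_{L\to\infty}\underline\cc(L)$ exists in $(0,\infty)$, and $\underline\cc(L)\le\cc\le\overline\cc(L)$ for every $L$.
\end{lemma}

\begin{proof}
By \eqref{eq:add}, $\underline\cc(L')\ge(\lfloor L'/L\rfloor L/L')^d\,\underline\cc(L)$. So the limit exists and equals $\sup_L\underline\cc(L)$. Tiling gives $\underline\cc(kL)\le\overline\cc(kL)\le\overline\cc(L)$ for $k\in\N$, hence $\cc\le\overline\cc(L)$. By \eqref{eq:cuberule} and \eqref{eq:atom}, $\overline\cc(L)$ is finite when $L$ is a large integer.

For positivity, let $Q=Q_{1/2}$. If $X$ has no point in $\frac12Q$, test with a fixed nonnegative bump supported in $\frac12Q$. Otherwise test with a fixed $f\in C_c^\infty(Q;[0,1])$ equal to one on $\frac12Q$, for which $(X-1)(f)\ge1-2^{-d}$. Hence $\underline\cc(1/2)>0$.
\end{proof}

\subsection{Comparison with the boundary cost}

The following bound is our counterpart of the main deterministic estimate of \cite{HGT}.

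\begin{theorem}\label{thm:compare}
There is $C_0=C_0(m,p,d)$ with the following property. Let $Q=Q_L$ with $L^d\in\N$, and let $X$ be a configuration in $Q$. Let $J\ge1$ and $K\ge2J+8$ be integers, and suppose that $w=L/K$ satisfies
\begin{equation}\label{eq:w}
w^{mq+d}\ge C_0\big(1+\Eb_Q(X-1)\big).
\end{equation}
Then there is a configuration $X'$ of $L^d$ points in $Q$, equal to $X$ at distance greater than $(J+2)w$ from $\partial Q$, such that
\begin{equation}\label{eq:compare}
\E_Q(X'-1)-\Eb_Q(X-1)\les\frac1J\,\Eb_Q(X-1)+\frac JK\,L^d .
\end{equation}
\end{theorem}

\begin{proof}
The proof has five steps. We choose a small $\eta$ and a large $r_0$ in Step 4, depending only on $m,p,d$. The constant $C_0$ is chosen after them.

\step{1}{Notation}
By the Hahn--Banach theorem there is a tensor field $F\in L^q(Q)$, or a finite tensor-valued measure if $q=1$, such that
\[
(X-1)(f)=\int D^mf:F\quad\text{for }f\in C_c^\infty(Q),\qquad\vartheta(Q)=\Eb_Q(X-1).
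\]
Here $\vartheta$ is the measure $|F|^q$, extended by zero outside $Q$. For continuous $G$ and Borel $V$ we have $|\int_VG:F|\le\vartheta(V)^{1/q}\|G\|_{L^p(V)}$, where the last norm is the supremum on $V$ if $p=\infty$.

Let $U_i=[iw,L-iw)^d$. Each point lies in at most four of the layers $U_i\setminus U_{i+4}$. So there is $j\in\{0,\dots,J-1\}$ such that
\begin{equation}\label{eq:slice}
S:=U_j\setminus U_{j+4}\quad\text{satisfies}\quad\vartheta(S)\le\frac4J\,\vartheta(Q).
\end{equation}
We keep the points of $X$ in $U:=U_{j+3}$ and rebuild the frame $A:=U_0\setminus U$, whose volume is $|A|\les(J/K)L^d$. Let $\chi$ be smooth with values in $[0,1]$, supported in the interior of $U_{j+1}$, equal to one near $\overline{U_{j+2}}$, and such that $|D^k\chi|\les w^{-k}$ for $k\le m$. Set $V=\supp D\chi\subset S$. The $w/2$-neighbourhood of $V$ lies in $A\cap Q$.

\step{2}{Cut-off and commutator}
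For $f\in C^\infty(\R^d)$ let
\[
\Gamma(f)=\int\big(\chi D^mf-D^m(\chi f)\big):F .
\]
By the Leibniz rule,
\begin{equation}\label{eq:Gamma}
|\Gamma(f)|\les\vartheta(S)^{1/q}\sum_{k<m}w^{k-m}\|D^kf\|_{L^p(V)} .
\end{equation}
Fix $\varphi\in C_c^\infty(\{|x|<1/2\})$ with $\varphi*P=P$ for all $P\in\cP$, and let $\varphi_w=w^{-d}\varphi(\cdot/w)$. Define
\[
\mu=\chi X+(1-\chi),\qquad g(y)=\Gamma(\varphi_w(\cdot-y)),\qquad\nu=\mu+g .
\]
Then $\mu$ is a positive measure on $\R^d$. The function $g$ is supported in $A\cap Q$, and $\int gf=\Gamma(\varphi_w*f)$. Since $(\mu-1)(f)=(X-1)(\chi f)$, we obtain
\begin{equation}\label{eq:identity}
(\nu-1)(f)=\int\chi D^mf:F-\Gamma(f-\varphi_w*f).
\end{equation}
Taylor's formula gives $\|D^k(f-\varphi_w*f)\|_{L^p(V)}\les w^{m-k}\|D^mf\|_{L^p(A)}$ for $k<m$. Also $A\cap\supp\chi\subset S$. Therefore
\begin{equation}\label{eq:nu}
|(\nu-1)(f)|\le\vartheta(U)^{1/q}\|D^mf\|_{L^p(U)}+C\,\vartheta(S)^{1/q}\|D^mf\|_{L^p(A)} .
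\end{equation}
Next, $\|D^k\varphi_w\|_{L^p}\les w^{-k-d/q}$, so \eqref{eq:Gamma} and \eqref{eq:w} give
\begin{equation}\label{eq:g}
\sup|g|\les w^{-m-d/q}\,\vartheta(Q)^{1/q}\le C_0^{-1/q}.
\end{equation}
Finally, taking $f=1$ in \eqref{eq:identity} shows that $\nu(U_0)=L^d$. Since $\nu=X$ on $U$, the mass $\nu(A)=L^d-X(U)$ is an integer.

\step{3}{Stopping cubes}
Call a half-open cube $B$ \emph{regular} if
\[
\ell(B)\ge r_0\quad\text{and}\quad\vartheta(3B\cap S)\le\eta\,\ell(B)^{mq+d}.
\]
The frame $A$ is a disjoint union of cubes of side $w$. By \eqref{eq:w} these are regular if $C_0$ is large. Starting from them, split a cube into its $2^d$ children whenever all the children are regular. This process ends with a finite partition $\cB$ of $A$ into regular cubes. We claim that
\begin{equation}\label{eq:CZ}
\sum_{B\in\cB}\ell(B)^{mq+d}\les r_0^{mq}|A|+\eta^{-1}\vartheta(S).
\end{equation}
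The cubes with $\ell(B)<2r_0$ contribute at most $(2r_0)^{mq}|A|$. Every other $B\in\cB$ has a child that violates the second condition, so that
\[
\ell(B)^{mq+d}\les\eta^{-1}\vartheta(3B\cap S).
\]
Going through these cubes in order of decreasing size, select a subfamily $\cB'$ whose triples are pairwise disjoint, such that each of the cubes lies in $9B'$ for some $B'\in\cB'$ at least as large. The cubes assigned to $B'$ are disjoint, so they contribute at most $\ell(B')^{mq}|9B'|\les\eta^{-1}\vartheta(3B'\cap S)$. Summing over $\cB'$ proves \eqref{eq:CZ}.

\step{4}{Local rules}
Let $B=x_B+\ell[0,1)^d\in\cB$. For $\phi\in C_c^\infty((-1,2)^d)$ put $\phi_B=\phi((\cdot-x_B)/\ell)$. Since $\ell\le w$, we have $3B\cap\supp\chi\subset S$ and $|D^m(\chi\phi_B)|\les\ell^{-m}\|\phi\|_{C^m}$. By regularity of $B$,
\[
\ell^{-d}|(\mu-1)(\phi_B)|\les\ell^{-d}\,\vartheta(3B\cap S)^{1/q}\,\ell^{d/p-m}\|\phi\|_{C^m}\le\eta^{1/q}\|\phi\|_{C^m}.
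\]
Positive measures on $(-1,2)^d$ that converge to Lebesgue measure as distributions also converge vaguely. Their restrictions to $[0,1)^d$ then converge weakly, because the boundary of this cube is Lebesgue negligible. Arguing by contradiction, we can thus fix $\eta$ so small that
\begin{equation}\label{eq:mom}
\Big|\int_BP\,d\mu-\int_BP\Big|\le\frac{\eta_*}3\,\ell^d\sup_B|P|\quad\text{for all }B\in\cB,\ P\in\cP .
\end{equation}

Since $d\ge2$, the frame is connected, and so is the intersection graph of the closed cubes $\overline B$. Each neighbour of $B$ occupies a cube of side $r_0$ in $3B$. Hence $\deg(B)\le(3\ell/r_0)^d$. We fix $r_0\ge1/\eta_*$ so large that $(3/r_0)^d\le\eta_*/3$. By \eqref{eq:g} we may also assume that $|g|\le\eta_*/3$.

Lemma \ref{lem:round}, applied to the restrictions $\nu|_B$, gives $\nu|_A=\sum_B\nu_B$. By \eqref{eq:mom} and the choices just made, each $\nu_B$ satisfies \eqref{eq:cuberule} and has total variation $\les\ell(B)^d$. So there is a configuration $Y_B$ in the interior of $B$ with $Y_B=\nu_B$ on $\cP$. In particular $Y_B(1)\les\ell(B)^d$, and \eqref{eq:atom} yields
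\begin{equation}\label{eq:local}
|(Y_B-\nu_B)(f)|\les\ell(B)^{m+d/q}\,\|D^mf\|_{L^p(B)} .
\end{equation}

\step{5}{Conclusion}
Let $X'=X|_U+\sum_BY_B$. It has $L^d$ points, and
\[
X'-1=(\nu-1)+\sum_{B\in\cB}(Y_B-\nu_B).
\]
We sum \eqref{eq:local} using H\"older's inequality and \eqref{eq:CZ}, and add \eqref{eq:nu}:
\[
|(X'-1)(f)|\le\vartheta(U)^{1/q}\|D^mf\|_{L^p(U)}+C\big(\vartheta(S)+|A|\big)^{1/q}\|D^mf\|_{L^p(A)} .
\]
The sets $U$ and $A$ are disjoint, so H\"older's inequality gives
\[
\E_Q(X'-1)\le\vartheta(Q)+C^q\big(\vartheta(S)+|A|\big).
\]
Together with \eqref{eq:slice}, this is \eqref{eq:compare}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cell}]
By Lemma \ref{lem:limit}, only the last inequality remains. Choose $X$ with $\Eb_{Q_L}(X-1)\le\underline\cc(L)L^d+1\les L^d$. Then \eqref{eq:w} holds for $K=\lfloor cL^{mq/(mq+d)}\rfloor$ if $c>0$ is small enough. For large $L$ we may take $J=\lfloor\sqrt K\rfloor$, and \eqref{eq:compare} gives $\overline\cc(L)-\underline\cc(L)\les K^{-1/2}$.
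\end{proof}

\section{Application to optimal cubature}\label{sec:appl}

We first flatten most of $M$.

\begin{lemma}\label{lem:chart}
For every small $\eps>0$ there are finitely many open cubes $Q^j\subset\R^d$ with disjoint closures and union $O$, values $\rho_j$ of $\rho$, and a smooth embedding $\Psi$ of a neighbourhood of $\overline O$ into the interior of $M$, with the following properties. We write $\tilde f=f\circ\Psi$, and all constants are independent of $\eps$.
\begin{enumerate}[(a)]
\item $\vol(M\setminus\Psi(O))\le\eps$.
\item The pulled-back metric is within $\eps$ of the Euclidean one. The density $\tilde\rho$ of the pull-back of $\rho\,d\!\vol$ satisfies $|\tilde\rho/\rho_j-1|\le\eps$ on $Q^j$.
\item For $k\le m$, the norms $\|\tilde f\|_{W^{k,p}(O)}$ and $\|f\|_{W^{k,p}(\Psi(O))}$ are comparable, and
\[
\|D^m\tilde f\|_{L^p(O)}\le\|\nabla^mf\|_{L^p(M)}+C\eps\|f\|_{W^{m,p}} .
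\]
\item If $f$ is supported in $\Psi(O)$, then
\[
\|f\|_{W^{m,p}}\le(1+C\eps)\|D^m\tilde f\|_{L^p(O)}+C\|\tilde f\|_{W^{m-1,p}(O)} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Use small cubes centred at the origin of normal coordinates. By Vitali's covering theorem, finitely many of them with disjoint closures cover $M$ up to volume $\eps$. Translate the coordinate cubes so that they are disjoint in $\R^d$. Property (b) follows from continuity. Property (d) and the comparison of norms follow from the coordinate expression of $\nabla^kf$.

For the inequality in (c), note that $D^m\tilde f$ is a linear combination, with smooth coefficients, of the symmetrizations of $\nabla^kf$, $k\le m$. At the origin of normal coordinates it equals the symmetrization of $\nabla^mf$, since both compute $m$-th derivatives along geodesics. Symmetrization does not increase the norm, so the inequality holds if the cubes are small.
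\end{proof}

By (a) and (b), $\sum_j\rho_j^\alpha|Q^j|\to\int_M\rho^\alpha$ as $\eps\to0$, for every real $\alpha$.

We also record a scaling identity. Let $T=\frac1N\sum_i\delta_{x_i}-\rho$ be the error of a rule, read in the chart and restricted to a box $B\subset Q^j$. Set $h_j=(N\rho_j)^{-1/d}$. The dilation $x\mapsto x/h_j$ turns $NT$ into $X-\sigma$, where $X$ is a configuration and $\sigma$ is a density with $|\sigma-1|\le\eps$. A change of variables gives
\begin{equation}\label{eq:scale}
\frac{\E_B(T)}{|B|}=N^{-mq/d}\,\rho_j^{q(1-m/d)}\,\frac{\E_{B/h_j}(X-\sigma)}{|B/h_j|},
\end{equation}
and the same holds for $\Eb$.

\subsection{Proof of Theorem \ref{thm:main}}

We state the lower bound in a slightly stronger form, which is needed for Theorem \ref{thm:hilbert}.

\begin{proposition}\label{prop:lower}
For each $N$, let $T_N$ be the error of an $N$-point equal-weight rule. Then there are functions $f_N$ with
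\[
\|f_N\|_{W^{m,p}}\le1,\qquad\|f_N\|_{W^{m-1,p}}\to0,\qquad\liminf_{N\to\infty}N^{m/d}\,T_N(f_N)\ge\A .
\]
\end{proposition}

\begin{proof}
Fix a large $L$ and a small $\eps$. Fill each $Q^j$, up to volume $o(1)$, with disjoint open cubes of side $Lh_j$. Call their union $O_N$. In the notation of \eqref{eq:scale}, the Poincar\'e inequality gives on each rescaled cube
\[
\Eb_{Q_L}(X-\sigma)^{1/q}\ge\Eb_{Q_L}(X-1)^{1/q}-C_L\eps\ge\big(L^d\underline\cc(L)\big)^{1/q}-C_L\eps .
\]
By \eqref{eq:add} and \eqref{eq:scale}, there is $\tilde f\in C_c^\infty(O_N)$ with $\|D^m\tilde f\|_{L^p}=1$ and
\[
N^{m/d}\,T_N(f)\ge\big(\underline\cc(L)^{1/q}-C_L\eps\big)\Big(\sum_j\rho_j^{q(1-m/d)}|Q^j|\Big)^{1/q}-o(1).
\]
The Poincar\'e inequality on the small cubes gives $\|\tilde f\|_{W^{m-1,p}}\le C_LN^{-1/d}$. Hence $\|f\|_{W^{m,p}}\le1+C\eps+o(1)$ by (d). Normalize $f$, and let $N\to\infty$, then $\eps\to0$, then $L\to\infty$. A diagonal argument concludes the proof.
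\end{proof}

\begin{proposition}\label{prop:upper}
We have $\limsup_{N\to\infty}N^{m/d}\e_N\le\A$.
\end{proposition}

\begin{proof}
Fix $\delta\in(0,1)$.

\step{1}{A stable cell}
By Theorem \ref{thm:cell}, for every large $L$ with $n=L^d\in\N$ there is a configuration $X$ of $n$ points in $Q_L$ with $\E_{Q_L}(X-1)\le(\cc+\delta)L^d$. Let $\sigma_X$ be its empirical measure rescaled to $I$. Then $|(\sigma_X-1)(\phi)|\les L^{-m}\|D^m\phi\|_{L^p(I)}$. We fix $L$ so large that $\sigma_X$ lies in the neighbourhood $\mathcal U$ of Lemma \ref{lem:move}.

We claim that the following holds if $\eps$ is small enough. Let $B$ be a box with sides $L(1+O(\eps))$, and let $\sigma$ be a density on $B$ with $|\sigma-1|\le\eps$ and mass $n$. Then there is a configuration $X_B$ of $n$ points in $B$ with
\begin{equation}\label{eq:stable}
\E_B(X_B-\sigma)\le(\cc+2\delta)|B| .
\end{equation}
An affine change of variables preserves $\cP$ and changes costs by a factor $1+O(\eps)$. So we may assume that $B=Q_L$ and $|\sigma-1|\les\eps$. Since $X=1$ on $\cP$, Lemma \ref{lem:move} lets us move the points of $X$ by $O(L\eps)$ to obtain $X_B$ with $X_B=\sigma$ on $\cP$. The measure $(X_B-X)-(\sigma-1)$ vanishes on $\cP$. By \eqref{eq:BH}, its value at $f$ is at most $C_L\eps^\gamma\|D^mf\|_{L^p(Q_L)}$. This proves the claim.

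\step{2}{The bulk}
Apply Lemma \ref{lem:chart}. For large $N$, let $Q^j_N\subset Q^j$ be the largest concentric open cube whose $\tilde\rho$-mass has the form $k^dn/N$ with $k\in\N$. Then $|Q^j\setminus Q^j_N|\to0$.

Cut $Q_N^j$ into $k$ slabs of equal mass along the first coordinate. Cut each slab into $k$ pieces of equal mass along the second coordinate, and continue. We obtain $k^d$ boxes of mass $n/N$. By (b), their sides are $Lh_j(1+O(\eps))$. In each box we place the $n$ nodes given by \eqref{eq:stable}. Let $T'$ be the sum of the errors of these boxes. By \eqref{eq:add}, \eqref{eq:scale} and (c),
\begin{equation}\label{eq:bulk}
N^{m/d}|T'(f)|\le\Big((\cc+2\delta)\sum_j\rho_j^{q(1-m/d)}|Q^j|\Big)^{1/q}(1+C\eps)\|f\|_{W^{m,p}} .
\end{equation}

\step{3}{The remainder}
Let $R=M\setminus\bigcup_j\Psi(Q_N^j)$. This set is compact, $\vol(R)\le2\eps$ for large $N$, and $N\int_R\rho$ is the number of nodes still to be placed. Since $d\ge2$ and the removed cubes have disjoint closures in the interior of $M$, the set $R$ is connected.

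There is $\kappa_0>0$, depending only on $M$, such that $R\cap B(z,r/2)$ contains a ball of radius $\kappa_0r$ for all $z\in R$ and all $r\le r_1(\eps)$. Indeed, such a small ball meets at most one of the sets $\partial M$ and $\Psi(\overline{Q^j})$. Near $\partial M$ we use the cone property. Near a cube we use that every point outside it lies in a half-space disjoint from it.

Let $r=HN^{-1/d}$, with $H$ to be chosen. Let $(z_i)$ be a maximal $r$-separated subset of $R$, and $(V_i)$ the associated Voronoi partition of $R$. Then
\[
R\cap B(z_i,r/2)\subset V_i\subset B(z_i,r).
\]
So there are $\les\eps r^{-d}$ cells. The intersection graph of their closures is connected and has bounded degree. Lemma \ref{lem:round} gives $N\rho|_R=\sum_i\nu_i$, where $\nu_i$ has integer mass and differs from $\omega_i=N\rho|_{V_i}$ by $O(1)$ in total variation.

In normal coordinates at $z_i$, dilated by $N^{1/d}$, the measure $\omega_i$ satisfies the hypotheses of Lemma \ref{lem:rule} in a ball of radius $H$, with $\kappa$ depending only on $M$ and $\rho$. So we can fix $H$, independently of $\eps$ and $L$, such that the lemma applies to every $\nu_i$. We obtain configurations $Y_i$ in $V_i$ that agree with $\nu_i$ on coordinate polynomials of degree less than $m$. By \eqref{eq:atom},
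\[
\frac1N|(Y_i-\nu_i)(f)|\les r^{m+d/q}\|f\|_{W^{m,p}(B(z_i,2r))}.
\]
These balls have bounded overlap. By H\"older's inequality, $T''=\frac1N\sum_iY_i-\rho|_R$ satisfies
\begin{equation}\label{eq:rest}
N^{m/d}|T''(f)|\les\eps^{1/q}\|f\|_{W^{m,p}} .
\end{equation}

We have placed exactly $N$ nodes, with total error $T'+T''$. Add \eqref{eq:bulk} and \eqref{eq:rest}, and let $N\to\infty$, then $\eps\to0$, then $\delta\to0$.
\end{proof}

Propositions \ref{prop:lower} and \ref{prop:upper} prove Theorem \ref{thm:main}.

\subsection{Proof of Theorem \ref{thm:free}}

By the Hahn--Banach theorem, the error of the best weights on a finite set $Z$ is
\[
\sup\Big\{\int_Mf\rho:\ f|_Z=0,\ \|f\|_{W^{m,p}}\le1\Big\}.
\]
Given $\delta\in(0,1)$ and a large $N$, fix $G\subset M$ with at most $\delta N$ points and with covering radius at most $h=C(\delta N)^{-1/d}$. We use the standard estimate for functions with scattered zeros (cf.\ \cite{NWW}):
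\begin{equation}\label{eq:zeros}
f|_G=0\quad\Longrightarrow\quad\|f\|_{W^{k,p}}\les h^{m-k}\|f\|_{W^{m,p}}\quad\text{for }k<m .
\end{equation}
To see it, cover $M$ with bounded overlap by balls $B$ centred in $M$, of radius a large multiple of $h$. Each contains a coordinate cube in $M$ of comparable size, so $\sup_B|P|\les\max_{G\cap B}|P|$ on $\cP$. The polynomial in \eqref{eq:BH} thus satisfies $\sup_B|P|\les\sup_B|f-P|$. Summing over the balls gives \eqref{eq:zeros}.

For an open cube $B$ and a finite set $Z$, let
\[
\mathsf F_B(Z)=\sup\Big\{\Big|\int f\Big|^q:\ f\in W^{m,p}(B),\ \supp f\Subset B,\ f|_Z=0,\ \|D^mf\|_{L^p}\le1\Big\}.
\]
Put $s=mq/d$, so that $q=\tau(1+s)$, and define
\[
b(n)=\inf_{\#Z\le n}\mathsf F_I(Z),\qquad\tilde\cc=\liminf_{n\to\infty}n^sb(n).
\]
On a general cube the infimum is $|B|^{1+s}b(n)$. We have $\tilde\cc<\infty$ by \eqref{eq:zeros} on $\overline I$. Also $\tilde\cc>0$: divide $I$ into about $2n$ equal cubes and put a bump in each one that contains no node. Below we use Lemma \ref{lem:chart} and write $a_j=\rho_j^\tau|Q^j|$ and $a=\sum_ja_j$.

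\step{1}{Lower bound}
Let $Z$ have at most $N$ points, and let $N_j$ be the number of points of $Z\cup G$ in $\Psi(Q^j)$. Then $\sum_jN_j\le(1+\delta)N$, and $N_j\to\infty$ uniformly in $Z$. Combining test functions on the cubes $Q^j$ as in \eqref{eq:add}, we find $f$ supported in $\Psi(O)$ and vanishing on $Z\cup G$, with $\|D^m\tilde f\|_{L^p(O)}=1$ and
\[
\sum_j\rho_j\int_{Q^j}\tilde f\ge\Big((\tilde\cc-o(1))\sum_ja_j^{1+s}N_j^{-s}\Big)^{1/q}\ge(\tilde\cc-o(1))^{1/q}\,a^{1/\tau}\big((1+\delta)N\big)^{-m/d}.
\]
The last step is H\"older's inequality. By (d) and \eqref{eq:zeros}, $\|f\|_{W^{m,p}}\le1+C\eps+o(1)$. By (b) and \eqref{eq:zeros}, the left-hand side differs from $\int_Mf\rho$ by $O(\eps h^m)$. Let $N\to\infty$, then $\eps\to0$, then $\delta\to0$.

\step{2}{Upper bound}
Fix $\chi\in C_c^\infty(I;[0,1])$ with $|I\cap\{\chi\ne1\}|\le\eps$. Choose $n\ge1/\delta$ and $Z_0\subset I$ with $\#Z_0\le n$ and $n^s\mathsf F_I(Z_0)\le\tilde\cc+\delta$. Such $n$ can be taken arbitrarily large. Divide $Q^j$ into $k_j^d$ equal cubes $B$, where
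\[
k_j=\Big\lfloor\Big(\frac{(1-\delta)Na_j}{na}\Big)^{1/d}\Big\rfloor .
\]
Their sides are $\gtrsim(n/N)^{1/d}$. As nodes we take $G$ and a rescaled copy of $Z_0$ in each $B$, at most $N$ points in all. Let $\chi_B$ be the rescaled copy of $\chi$.

Let $f$ vanish at the nodes, with $\|f\|_{W^{m,p}}\le1$. By (a), (b) and \eqref{eq:zeros},
\[
\int_Mf\rho\le\sum_j\rho_j\sum_{B\subset Q^j}\int\chi_B\tilde f+C\eps^{1/q}h^m .
\]
By the Leibniz rule, (c) and \eqref{eq:zeros},
\[
\Big(\sum_B\|D^m(\chi_B\tilde f)\|_{L^p}^p\Big)^{1/p}\le1+C\eps+C_\chi(\delta n)^{-1/d}.
\]
Each $\chi_B\tilde f$ is admissible for $\mathsf F_B$ after normalization. By H\"older's inequality, the double sum above is at most this last bound times
\[
\Big(\mathsf F_I(Z_0)\sum_ja_j^{1+s}k_j^{-mq}\Big)^{1/q}\le(1+o(1))\,(\tilde\cc+\delta)^{1/q}\,a^{1/\tau}\big((1-\delta)N\big)^{-m/d}.
\]
Let $N\to\infty$, then $n\to\infty$, then $\eps\to0$, then $\delta\to0$. \qed

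\subsection{Proof of Theorem \ref{thm:hilbert}}

\step{1}{The spectral norm}
Write $\|\cdot\|$ for the norm of $W^{m,2}$ and for its dual norm, and let $\|f\|'=\|(1-\Delta)^{m/2}f\|_{L^2}$. The two norms are equivalent. Integration by parts gives
\[
\big|\|f\|'^2-\|f\|^2\big|\les\|f\|\,\|f\|_{W^{m-1,2}} .
\]
By Rellich's theorem, $\|f_N\|'-\|f_N\|\to0$ for every weakly null sequence. The functions in Proposition \ref{prop:lower} are weakly null, so the lower bound holds for $\|\cdot\|'$.

For the upper bound, let $S_N=N^{m/d}T_N$ come from rules with $\|S_N\|\to\A$. Let $S$ be the weak limit of a subsequence. Proposition \ref{prop:lower} gives $\liminf\|S_N-S\|\ge\A$. Since
\[
\|S_N\|^2=\|S\|^2+\|S_N-S\|^2+o(1),
\]
we get $S=0$. So $S_N$ is weakly null. Now let $\|g_N\|'\le1$, with $g_N\rightharpoonup g$ along a subsequence. Then $\limsup\|g_N-g\|=\limsup\|g_N-g\|'\le1$, and therefore
\[
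S_N(g_N)=S_N(g_N-g)+o(1)\le\A+o(1).
\]
This proves (i).

\step{2}{Lattices}
Let $X_\Lambda=\sum_{x\in\Lambda}\delta_x$. The periodic function
\[
u(x)=\sum_{k\in\Lambda^*\setminus\{0\}}(2\pi|k|)^{-2m}e^{2\pi ik\cdot x}
\]
satisfies $(X_\Lambda-1)(f)=\int D^mu:D^mf$ for $f\in C_c^\infty(\R^d)$. Hence $\underline\cc(L)\le L^{-d}\int_{Q_L}|D^mu|^2$. Letting $L\to\infty$ and using Parseval's identity, we obtain the inequality in (ii).

\step{3}{Dimensions $8$ and $24$}
Let $\Lambda$ be the $E_8$ or the Leech lattice. The universal optimality theorem \cite{CKMRV} implies that, for every Gaussian $e^{-\alpha|x|^2}$ with $\alpha>0$, no periodic point set of density one has smaller energy per point than $\Lambda$. By continuity, this extends to periodic configurations with repeated points.

Let $X$ have $L^d$ points in $Q_L$. For $k\in L^{-1}\Z^d$ put $\hat X(k)=L^{-d}\int e^{2\pi ik\cdot x}\,dX$. Apply the theorem to the periodic extension of $X$, add the diagonal term to both sides, and use Poisson summation. The terms $k=0$ both equal one, so
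\[
\sum_{k\in L^{-1}\Z^d\setminus\{0\}}|\hat X(k)|^2e^{-t|k|^2}\ge\sum_{k\in\Lambda^*\setminus\{0\}}e^{-t|k|^2}\quad\text{for all }t>0 .
\]
Integrate this against $t^{m-1}\,dt$. Testing $\E_{Q_L}$ with periodic functions, we find
\[
L^{-d}\,\E_{Q_L}(X-1)\ge\sum_{k\in L^{-1}\Z^d\setminus\{0\}}\frac{|\hat X(k)|^2}{(2\pi|k|)^{2m}}\ge\sum_{k\in\Lambda^*\setminus\{0\}}(2\pi|k|)^{-2m}.
\]
Since $\overline\cc(L)\to\cc$ by Theorem \ref{thm:cell}, equality holds in (ii). Finally, $E_8$ is self-dual and has $240\sum_{j\mid n}j^3$ vectors of squared length $2n$. This gives the stated value. \qed

\begin{thebibliography}{99}
\bibitem{ACO} G. Alberti, R. Choksi, F. Otto, Uniform energy distribution for an isoperimetric problem with long-range interactions, \emph{J. Amer. Math. Soc.} 22 (2009).
\bibitem{Ba} N. S. Bakhvalov, On the approximate calculation of multiple integrals (1959); English translation in \emph{J. Complexity} 31 (2015).
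\bibitem{BB} F. Barthe, C. Bordenave, Combinatorial optimization over two random point sets, \emph{S\'eminaire de Probabilit\'es XLV}, Springer, 2013.
\bibitem{BMO} C. Beltr\'an, J. Marzo, J. Ortega-Cerd\`a, A set of points with optimal $L^2$ spherical cap discrepancy, arXiv:2609.27708.
\bibitem{BRV} A. Bondarenko, D. Radchenko, M. Viazovska, Optimal asymptotic bounds for spherical designs, \emph{Ann. of Math.} 178 (2013).
\bibitem{Br} L. Brandolini, C. Choirat, L. Colzani, G. Gigante, R. Seri, G. Travaglini, Quadrature rules and distribution of points on manifolds, \emph{Ann. Sc. Norm. Super. Pisa} 13 (2014).
\bibitem{BHS} J. S. Brauchart, D. P. Hardin, E. B. Saff, The next-order term for optimal Riesz and logarithmic energy asymptotics on the sphere, \emph{Contemp. Math.} 578 (2012).
\bibitem{BSSW} J. S. Brauchart, E. B. Saff, I. H. Sloan, R. S. Womersley, QMC designs: optimal order quasi Monte Carlo integration schemes on the sphere, \emph{Math. Comp.} 83 (2014).
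\bibitem{Ch} E. V. Chernaya, Asymptotically exact estimation of the error of weighted cubature formulas optimal in some classes of continuous functions, \emph{Ukrainian Math. J.} 47 (1995).
\bibitem{CKMRV} H. Cohn, A. Kumar, S. D. Miller, D. Radchenko, M. Viazovska, Universal optimality of the $E_8$ and Leech lattices and interpolation formulas, \emph{Ann. of Math.} 196 (2022).
\bibitem{GG} B. Gariboldi, G. Gigante, Optimal asymptotic bounds for designs on manifolds, \emph{Anal. PDE} 14 (2021).
\bibitem{Gr} P. M. Gruber, Optimum quantization and its applications, \emph{Adv. Math.} 186 (2004).
\bibitem{HSSS} D. P. Hardin, E. B. Saff, B. Z. Simanek, Y. Su, Next order energy asymptotics for Riesz potentials on flat tori, arXiv:1511.01552.
\bibitem{HGT} M. Huesmann, M. Goldman, D. Trevisan, Asymptotics for random quadratic transportation costs, arXiv preprint, September 2024.
\bibitem{Ka} D. M. Kane, Small designs for path-connected spaces and path-connected homogeneous spaces, \emph{Trans. Amer. Math. Soc.} 367 (2015).
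\bibitem{NWW} F. J. Narcowich, J. D. Ward, H. Wendland, Sobolev bounds on functions with scattered zeros, with applications to radial basis function surface fitting, \emph{Math. Comp.} 74 (2005).
\bibitem{No} E. Novak, Algorithms and complexity for functions on general domains, \emph{J. Complexity} 61 (2020).
\bibitem{OA} OpenAI, Universal optimality of the triangular lattice, preprint, github.com/openai/math, September 2026.
\bibitem{Qu} F. Quattrocchi, Asymptotics for optimal empirical quantization of measures, arXiv preprint, 2024.
\bibitem{SS} E. Sandier, S. Serfaty, From the Ginzburg--Landau model to vortex lattice problems, \emph{Comm. Math. Phys.} 313 (2012).
\bibitem{SV} S. L. Sobolev, V. L. Vaskevich, \emph{The Theory of Cubature Formulas}, Kluwer, 1997.
\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.
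\bibitem{Zh} A. A. Zhensykbaev, Monosplines of minimal norm and the best quadrature formulae, \emph{Russian Math. Surveys} 36 (1981).
\end{thebibliography}

\end{document}
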